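\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sect}[1]{\vskip 1.2cm\noindent{\bf #1}\par\nobreak\vskip .5cm}

\begin{document}
\title{Discussion: How Many Time-Symmetric Counterfactuals Can Be Certain Together?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-symmetric quantum counterfactuals have been called trivial. Vaidman answered with a raffle in which the results of three incompatible spin measurements are all certain and no run is discarded. Later work raised three to $d+1$ for a $d$-level system. I show that the number can be exponential in $\sqrt d$, for well separated complete measurements whose raffle can be won only with a maximally entangled preparation. I also prove that, with such a preparation, the exponent $\sqrt d$ is optimal up to a factor $\ln d$.
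\end{abstract}

\sect{1. Introduction.}

The rule of Aharonov, Bergmann, and Lebowitz (ABL) (1964) gives the probabilities for a measurement made between two others. Kastner (2003) argued that its consistent counterfactual uses are trivial, and that they seem surprising only because their antecedents are unlikely to hold together. Vaidman (2014) replied with the example of Vaidman, Aharonov, and Albert (1987). There, every outcome of the final measurement makes three counterfactuals true, one for each of the spin components $s_x,s_y,s_z$. How many incompatible complete measurements can be covered in this way?

The example is now known as the mean king's problem. Ben-Menahem (1989) found that a spin-$\frac12$ particle allows four directions and no more. For a $d$-level system the problem was solved for $d+1$ mutually unbiased bases by Englert and Aharonov (2001), Aravind (2003), and Kimura, Tanaka, and Ozawa (2006). Mermin (1995) extended it to certain incomplete measurements. The work closest to mine is that of Reimpell and Werner (2007), who connected solutions with classical joint distributions. Their existence theorem covers at most $d+1$ bases. In a setting which turns out to be equivalent, Wallman and Bartlett (2012) proved the upper bound $2^{d^2}$. The largest families of separated bases that I can extract from earlier work come from the stabilizer states in odd dimension (Gross, 2006), and have $\exp(O(\ln^2 d))$ members.

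Call a family of orthonormal bases {\em $\delta$-separated} if $|\langle v|v'\rangle|^2\le\delta$ whenever $v$ and $v'$ belong to different bases. Some such condition is needed, since otherwise one could inflate the count by regrouping the same vectors. The three spin components are $\frac12$-separated. Let $K(d,\delta)$ be the largest number of $\delta$-separated bases whose results can be made certain together, in every run, when the system starts maximally entangled with an ancilla, as it does in the spin example. My main result is
\begin{equation}\label{main}
 c_\delta\sqrt d\;\le\;\ln K(d,\delta)\;\le\;\frac{C}{1-\delta}\,\sqrt d\,\ln d .
\end{equation}
The upper bound holds for all $d\ge2$ and $0<\delta<1$, with a universal constant $C$. The lower bound holds, with $c_\delta>0$, for every $\frac12<\delta<1$ and all sufficiently large $d=q^2-1$, where $q$ is an odd prime.

Section 2 gives the condition for winning. Section 3 sets aside a trivial way to win. Sections 4 and 5 contain the construction, and Section 6 the upper bound. In Section 7 I return to the controversy about time symmetry.

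\sect{2. When the raffle can be won.}

The organizers announce finitely many complete measurements on a $d$-level particle. Measurement $m$ has rank-one projectors $P^m_1,\dots,P^m_d$. At time $t_1$ the participant prepares the particle, possibly entangled with an ancilla which she keeps. At time $t$ the organizers secretly perform one of the measurements, in the ideal way, and return the particle. At time $t_2$ she measures the particle and the ancilla and hands in a {\em list} $\lambda$, which names a result $\lambda(m)$ for every $m$. I say that the raffle is {\em won} if, whichever $m$ was performed, $\lambda(m)$ is correct with probability one.

Put $\chi^m_j(\lambda)=1$ if $\lambda(m)=j$, and $\chi^m_j(\lambda)=0$ otherwise.

\begin{quotation}
\noindent{\bf (i)} {\em The raffle can be won with a preparation in which the particle has the reduced state $\rho$ if and only if there is a probability distribution $p$ on lists such that
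\begin{equation}\label{crit}
 \sum_\lambda p(\lambda)\,\chi^m_j(\lambda)\,\chi^{m'}_k(\lambda)=\tr\big(\rho P^m_jP^{m'}_k\big)
\end{equation}
for all $m,m',j,k$. It can then be won with a pure preparation and a complete measurement at $t_2$.}
\end{quotation}

For $\rho=I/d$, this is the condition of Reimpell and Werner. They proved sufficiency when the projectors obey no linear relations other than completeness. The families below obey many relations, so I need the statement without that assumption. (See Yoshida et al.\ (2015) for a related criterion in terms of error correction.)

Suppose that the raffle is won. By enlarging the ancilla we may take the initial state $\ket\Psi$ to be pure. Let $F_\lambda\ge0$, with $\sum_\lambda F_\lambda=I$, describe the final measurement. The absence of errors means that $F_\lambda^{1/2}P^m_j\ket\Psi=0$ for $j\ne\lambda(m)$. Since $\sum_jP^m_j=I$, it follows that
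\[
 F_\lambda^{1/2}P^m_j\ket\Psi=\chi^m_j(\lambda)\,F_\lambda^{1/2}\ket\Psi .
\]
Taking the scalar product of two such equations and summing over $\lambda$ gives (\ref{crit}), with $p(\lambda)=\bra\Psi F_\lambda\ket\Psi$.

Conversely, assume (\ref{crit}). Let $\ket\Psi$ purify $\rho$, in a space large enough to hold orthonormal vectors $\ket\lambda$ for all lists with $p(\lambda)>0$. By (\ref{crit}), the vectors $P^m_j\ket\Psi$ have the same mutual scalar products as the vectors $\sum_\lambda\chi^m_j(\lambda)\sqrt{p(\lambda)}\,\ket\lambda$. Hence a unitary $U$ takes the first family to the second. Let the participant measure in a basis which includes the vectors $\ket{\Phi_\lambda}=U^\dagger\ket\lambda$. The other vectors of this basis never occur, and
\begin{equation}\label{amp}
 \bra{\Phi_\lambda}P^m_j\ket\Psi=\chi^m_j(\lambda)\sqrt{p(\lambda)} .
\end{equation}
So she wins, which proves (i).

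The ABL probability of the result $j$ is proportional to the squared modulus of (\ref{amp}). Thus, with the results at $t_1$ and $t_2$ held fixed, all the statements ``if $m$ were measured at $t$, the result would be $\lambda(m)$'' are true together. They are elements of reality in Vaidman's operational sense.

\sect{3. A trivial example.}

If the preparation is unrestricted, very long lists are easy to obtain. Take $d=nL$, with basis $\ket r\ket y$, where $r\in\mathbb Z_n$ and $y\in\mathbb Z_L$. Each function $f:\mathbb Z_n\to\mathbb Z_L$ defines an orthonormal basis
\[
 \ket{k,x;f}=\frac1{\sqrt n}\sum_r e^{2\pi ikr/n}\,\ket r\ket{x+f(r)},
 \qquad k\in\mathbb Z_n,\quad x\in\mathbb Z_L .
\]
The participant prepares the uniform superposition of all $\ket r\ket y$, which forces $k=0$. At the end she measures $r$ and $y$, which reveals $x=y-f(r)$.

Many of these bases are $\delta$-separated. Fix $L\ge2/\sqrt\delta$. The modulus of $\langle k,x;f|k',x';f'\rangle$ is at most the fraction of $r$ for which $f(r)-f'(r)=x'-x$. By the inequality of Hoeffding (1963), the mean of $n$ independent variables in $[0,1]$ exceeds its expectation by $\epsilon$ with probability at most $e^{-2n\epsilon^2}$. So a given $f$ fails to be $\delta$-separated from at most a fraction $Le^{-n\delta/2}$ of all $f'$, and a maximal separated family has at least $e^{n\delta/2}/L$ members.

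This exponential growth in $d$ is the most that geometry allows. Unit vectors from different $\delta$-separated bases satisfy
\begin{equation}\label{dist}
 \|v-v'\|^2\ge2(1-\sqrt\delta)\ge1-\delta ,
\end{equation}
and comparing volumes in $\mathbb R^{2d}$ leaves room for at most $(1+2/\sqrt{1-\delta})^{2d}$ bases.

The example is no answer to Kastner, however. The result has two parts, one fixed by the past alone and the other by the future alone, and Vaidman himself counts a case of this sort as trivial. From now on I require $\rho=I/d$, which for a pure preparation means maximal entanglement. Every result then has probability $1/d$ given the past alone. The requirement is automatic when the announced measurements suffice for state tomography (Reimpell and Werner, 2007).

\sect{4. Elements of reality for arbitrary quarter turns.}

Let $\ket{u_j}=\sum_au_{aj}\ket a$, $j=1,\dots,d$, be an orthonormal basis. The {\em support} of $u_j$ is the set of $a$ with $u_{aj}\ne0$. Allow the organizers to turn the phase of each coordinate by any multiple of $\pi/2$. Every string $s\in\{1,i,-1,-i\}^d$ then gives a basis
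\[
 \ket{u^s_j}=\sum_as_au_{aj}\ket a .
\]

\begin{quotation}
\noindent{\bf (ii)} {\em Suppose that the supports of any two of the $u_j$ share at most two coordinates, and that $\sum_a|u_{aj}|^4\ge\frac12$ for every $j$. Then the raffle for all the strings $s$ can be won with $\rho=I/d$.}
\end{quotation}

Orthogonal vectors cannot share exactly one coordinate. Call $j\ne k$ {\em neighbors} if $u_j$ and $u_k$ share two, say $a<b$. Orthogonality gives $\bar u_{aj}u_{ak}=-\bar u_{bj}u_{bk}$. With $\gamma_{jk}=|u_{aj}u_{ak}|^2$, we get
\begin{equation}\label{off}
 |\langle u^s_j|u^{s'}_k\rangle|^2=\gamma_{jk}\,|\bar s_as'_a-\bar s_bs'_b|^2
 =\gamma_{jk}\,|s_a\bar s_b-s'_a\bar s'_b|^2 .
\end{equation}
For all other pairs $j\ne k$ the scalar product vanishes, and I put $\gamma_{jk}=0$. The rows of the unitary matrix $(u_{aj})$ are unit vectors, so
\begin{equation}\label{budget}
 2\sum_{k\ne j}\gamma_{jk}=\sum_a|u_{aj}|^2\sum_{k\ne j}|u_{ak}|^2
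 =1-\sum_a|u_{aj}|^4\le\frac12 .
\end{equation}

I use two kinds of lists. For each pair of neighbors $j<k$, with shared coordinates $a<b$, and each of the four numbers $\omega=\pm1\pm i$, take the list
\[
 \lambda(s)=\begin{cases} j&\text{if }\ {\rm Re}(\omega s_a\bar s_b)>0,\\
 k&\text{if }\ {\rm Re}(\omega s_a\bar s_b)<0,\end{cases}
\]
with weight $2\gamma_{jk}/d$. For each $j$, take also the constant list $\lambda(s)=j$, with weight $(1-4\sum_{k\ne j}\gamma_{jk})/d$. This weight is nonnegative by (\ref{budget}).

For any $s$, two of the four lists of a pair name $j$ and two name $k$. The event $\lambda(s)=j$ therefore has total weight $1/d$. In particular, the weights form a probability distribution.

Now consider the event $\lambda(s)=j$, $\lambda(s')=k$, with $j\ne k$. It is empty unless $j$ and $k$ are neighbors, and then only their four lists contribute. Put $z=s_a\bar s_b$ and $z'=s'_a\bar s'_b$. The number of contributing lists is $0$, $1$, or $2$ according as $z'=z$, $z'=\pm iz$, or $z'=-z$. In each case this number is $|z-z'|^2/2$. The probability of the event is thus $\gamma_{jk}|z-z'|^2/d$, which by (\ref{off}) is what (\ref{crit}) requires. The remaining case $k=j$ follows, because both sides of (\ref{crit}) sum over $k$ to $1/d$. By (i), this proves (ii).

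Fewer than $2d^2$ lists occur. An ancilla consisting of a second $d$-level particle and one spin-$\frac12$ is therefore enough.

\sect{5. The finite-plane example.}

To get many separated bases from (ii), we need large supports which nevertheless meet in at most two places. I obtain them from a weighing matrix of a classical finite-geometric type (see Berman, 1978), and verify the required properties directly.

Let $q$ be an odd prime. For $x,y\in\mathbb Z_q^2$ put $[x,y]=x_1y_2-x_2y_1$. Choose one representative from each pair $\{x,-x\}$ of nonzero vectors. For representatives $x,y$, let $N_{xy}=1$ if $[x,y]=1$, let $N_{xy}=-1$ if $[x,y]=-1$, and let $N_{xy}=0$ otherwise. The matrix $N$ is antisymmetric.

The plane $\mathbb Z_q^2$ has $q+1$ directions. Column $y$ of $N$ has exactly $q$ nonzero entries, one in each direction other than that of $y$. If $y\ne y'$ are parallel, their columns have disjoint supports. If they are not parallel, the equations $[x,y]=\pm1$, $[x,y']=\pm1$ have four solutions, hence two representatives $x$. The products $N_{xy}N_{xy'}$ at these two are $+1$ and $-1$.

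Label the coordinates by pairs $(x,e)$, where $x$ is a representative and $e\in\{0,1\}$, so that $d=q^2-1$. Define
\[
 \ket{u_{y,e}}=\alpha\ket{y,e}+\frac{\beta}{\sqrt q}\sum_xN_{xy}\ket{x,1-e},
 \qquad \alpha^2=\frac1{\sqrt2},\quad\beta^2=1-\alpha^2 .
\]
These are unit vectors, each with one large component and $q$ small ones. Two of them with the same $e$ are orthogonal and share at most two coordinates, by the preceding paragraph. The vectors $u_{y,e}$ and $u_{y',1-e}$ can share only the coordinates $(y,e)$ and $(y',1-e)$, and their scalar product is $\alpha\beta(N_{yy'}+N_{y'y})/\sqrt q=0$. Finally, the fourth powers of the components sum to at least $\alpha^4=\frac12$. So (ii) applies.

An explicit family comes at once. Let $s_{x,e}$ depend only on the direction of $x$, with the value $1$ in one chosen direction. Each $u_j$ has exactly one nonzero component in every direction, so the ray of $u^s_j$ determines both $j$ and $s$. We obtain $4^q=4^{\sqrt{d+1}}$ complete measurements, no two of which have a common eigenstate. For $d=24$ there are $1024$ of them and for $d=48$ there are $16384$, where $d+1$ is $25$ and $49$. A different choice of strings gives more.

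\begin{quotation}
\noindent{\bf (iii)} {\em Let $\frac12<\delta<1$ and $\theta=(\sqrt{2\delta}-1)/(\sqrt2-1)$. In dimension $d=q^2-1$ there is a $\delta$-separated family of at least $e^{\theta^2q/2}/(4d)$ bases whose raffle can be won with $\rho=I/d$. For large $q$ the family can be chosen so that its raffle cannot be won with any other $\rho$.}
\end{quotation}

Note that $0<\theta<1$ and $\alpha^2+\beta^2\theta=\sqrt\delta$. For $j\ne k$, equation (\ref{off}) gives
\[
 |\langle u^s_j|u^{s'}_k\rangle|^2\le4\gamma_{jk}\le\frac{4\alpha^2\beta^2}{q}\le\frac1q<\delta .
\]
For $j=k$ we have $|\langle u^s_j|u^{s'}_j\rangle|\le\alpha^2+\beta^2|\mu_j|$, where $\mu_j$ is the mean of $\bar s_as'_a$ over the $q$ small components of $u_j$. Call $s$ and $s'$ {\em close} if $|\mu_j|>\theta$ for some $j$. Strings which are not close give $\delta$-separated bases.

Fix $s$ and draw $s'$ uniformly. Then $e^{i\pi/4}\bar s_as'_a=(\epsilon_a+i\epsilon'_a)/\sqrt2$, where all the $\epsilon_a,\epsilon'_a$ are independent random signs. If $|\mu_j|>\theta$, the mean of the $q$ signs $\epsilon_a$, or that of the $q$ signs $\epsilon'_a$, exceeds $\theta$ in modulus. By Hoeffding's inequality, each of these events has probability at most $2e^{-\theta^2q/2}$. The fraction of strings close to $s$ is therefore at most
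\[
 \eta=4d\,e^{-\theta^2q/2}.
\]
Take any maximal family in which no two strings are close. Every string is close to one of its members, so it has at least $1/\eta$ members. This proves the first claim, and with it the lower bound in (\ref{main}).

For the second claim, take $q$ so large that $d^2\eta<1/16$. I begin the family with strings whose projectors span the same real space $V$ as the projectors of all the strings. Suppose that those chosen so far span less than $V$. Then some nonzero $A\in V$ is orthogonal to all their projectors in the trace scalar product. For some $j$, the function
\[
 h(s)=\bra{u^s_j}A\ket{u^s_j}=h_0+\sum_{a\ne b}h_{ab}\,\bar s_as_b
\]
is not identically zero. If $h$ is constant, it never vanishes. Otherwise some $h_{ab}\ne0$. Whatever the other coordinates are, $h_{ab}$ is then a nonzero Fourier coefficient of $h$ as a function of the $16$ values of $(s_a,s_b)$. In either case $h\ne0$ on at least $1/16$ of all strings. Each choice so far has raised the dimension of the span, so at most a fraction $d^2\eta<1/16$ of the strings is close to a chosen one. We can therefore add a string with $h(s)\ne0$ which is close to none of them, and it raises the dimension again. Once the span is $V$, extend the family to a maximal one.

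Suppose that this raffle is won with a state $\rho$. The left side of (\ref{crit}) is symmetric in the two projectors. Hence
\begin{equation}\label{comm}
 \tr\rho(AB-BA)=0
\end{equation}
for all $A,B$ in the complex span of $V$. Call two different coordinates $a,b$ {\em linked} if they lie in the support of one $u_j$. Averaging $\bar s_as_b\ket{u^s_j}\bra{u^s_j}$ over all strings shows that the complex span then contains $\ket a\bra b$.

Now, $(x,e)$ is linked to $(x',e)$ when $x$ and $x'$ are not parallel, and to $(x',1-e)$ when $N_{xx'}\ne0$. It follows that any two coordinates $a\ne b$ are both linked to some third coordinate $c$. For $(x,e)$ and $(x',e)$, take $c=(x'',e)$ with $x''$ parallel to neither. For $(x,e)$ and $(x',1-e)$, take $c=(x'',1-e)$ with $N_{xx''}\ne0$ and $x''$ not parallel to $x'$. Putting $A=\ket a\bra c$ and $B=\ket c\bra b$ in (\ref{comm}) gives $\rho_{ba}=0$. Putting $A=\ket a\bra c$ and $B=\ket c\bra a$ gives $\rho_{aa}=\rho_{cc}$, and in the same way $\rho_{bb}=\rho_{cc}$. Thus $\rho=I/d$, and (iii) is proved.

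\sect{6. The limit on the number of elements of reality.}

The square root in the example came from the size of a line in a finite plane. It turns out that no other construction can give a higher power of $d$.

\begin{quotation}
\noindent{\bf (iv)} {\em There is a universal constant $C$ such that, if a raffle with $K$ $\delta$-separated bases in dimension $d\ge2$ can be won with $\rho=I/d$, then $(1-\delta)\ln K\le C\sqrt d\,\ln d$.}
\end{quotation}

I will select one vector from each basis and show that a random vector has a small overlap with all of them. This is impossible for too many separated vectors.\footnote{A related square-root phenomenon for distributions of rank-one matrices appears in Barak, Kothari, and Steurer (2017). Their theorem is not used here.}

Take $p$ from (i), discard the lists of probability zero, and write ${\rm E}_\lambda$ for the average over lists. Let $V$ be the real span of the projectors. By (\ref{crit}), the assignment $P^m_j\mapsto\chi^m_j$ preserves scalar products up to the factor $1/d$. It therefore extends to a linear map $J$ on $V$, with
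\[
 {\rm E}_\lambda\big[(JA)(JB)\big]=\frac1d\tr(AB).
\]
For each $\lambda$ there is a unique $W_\lambda\in V$ such that $(JA)(\lambda)=\tr(W_\lambda A)$ for all $A\in V$. By (\ref{amp}), this number is the weak value of $A$ for the outcome $\lambda$. These Hermitian operators satisfy
\begin{equation}\label{W}
 \tr W_\lambda=1,\qquad {\rm E}_\lambda\tr W_\lambda^2\le d,\qquad
 P^m_j={\rm E}_\lambda\big[W_\lambda\,\big|\,\lambda(m)=j\big].
\end{equation}
The first relation holds because $JI=1$. For the second, let $A_1,\dots,A_D$ be an orthonormal basis of $V$. Then $D\le d^2$ and ${\rm E}_\lambda\tr W_\lambda^2=\sum_r{\rm E}_\lambda(JA_r)^2=D/d$. For the third, the event $\lambda(m)=j$ has probability $1/d$, so the right side is $d\,{\rm E}_\lambda[\chi^m_jW_\lambda]$. This operator lies in $V$, and its scalar product with any $A\in V$ is $\tr(P^m_jA)$.

Put $w_\lambda=(\tr W_\lambda^2)^{1/2}>0$. For each $m$, the events $\lambda(m)=j$ partition the lists. By (\ref{W}), at least one of them, which I call $S_m$, satisfies
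\begin{equation}\label{good}
 {\rm E}_\lambda\big[w_\lambda^2\,\big|\,S_m\big]\le d .
\end{equation}
Let $v_m$ be the corresponding vector of the basis $m$.

Let $g$ have independent standard complex Gaussian components, and put
\[
 Z_\lambda=\frac{\bra gW_\lambda\ket g-1}{w_\lambda}.
\]
In an eigenbasis of $W_\lambda$ we have $Z_\lambda=\sum_a\kappa_a(\xi_a-1)$, where $\sum_a\kappa_a^2=1$ and the $\xi_a$ are independent exponential variables of mean one. Since $e^{-x}/(1-x)\le e^{x^2}$ for $|x|\le\frac12$, we get ${\rm E}_g\,e^{\pm Z_\lambda/2}\le e^{1/4}$. The inequality $\cosh x\ge1+x^{2n}/(2n)!$ then gives, for every integer $n\ge1$,
\begin{equation}\label{mom}
 {\rm E}_gZ_\lambda^{2n}\le(e^{1/4}-1)\,4^n(2n)!\le(4n)^{2n}.
\end{equation}

Using (\ref{W}), the Cauchy--Schwarz inequality with (\ref{good}), and then Jensen's inequality with $p(S_m)=1/d$, we find
\begin{align*}
 |\langle g|v_m\rangle|^2&=1+{\rm E}_\lambda\big[w_\lambda Z_\lambda\,\big|\,S_m\big]\\
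 &\le1+\sqrt d\,\Big({\rm E}_\lambda\big[Z_\lambda^2\,\big|\,S_m\big]\Big)^{1/2}
 \le1+\sqrt d\,\Big(d\,{\rm E}_\lambda Z_\lambda^{2n}\Big)^{1/(2n)}.
\end{align*}
The last expression does not depend on $m$. Take $n=\lceil\frac12\ln d\rceil$, so that $d^{1/(2n)}\le e$, and average over $g$. By Jensen's inequality and (\ref{mom}),
\begin{equation}\label{width}
 {\rm E}_g\max_m|\langle g|v_m\rangle|^2\le1+2e\sqrt d\,(\ln d+2).
\end{equation}

Sudakov's inequality (Ledoux and Talagrand, 1991, Section 3.3) states that centered, jointly Gaussian real variables $X_1,\dots,X_K$ with ${\rm E}(X_m-X_{m'})^2\ge\epsilon^2$ for all $m\ne m'$ satisfy ${\rm E}\max_mX_m\ge c_0\epsilon\sqrt{\ln K}$, where $c_0>0$ is universal. Apply it to $X_m=\sqrt2\,{\rm Re}\langle g|v_m\rangle$. Here ${\rm E}_g(X_m-X_{m'})^2=\|v_m-v_{m'}\|^2\ge1-\delta$ by (\ref{dist}). Hence
\[
 c_0^2(1-\delta)\ln K\le\Big({\rm E}_g\max_mX_m\Big)^2\le2\,{\rm E}_g\max_m|\langle g|v_m\rangle|^2 .
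\]
Together with (\ref{width}), this proves (iv) and completes the proof of (\ref{main}).

The result also applies to the question of Wallman and Bartlett (2012), who asked how many bases can be nonnegative in one quasiprobability representation. They showed that a projector from such a basis is represented, as a measurement result, by an indicator function, and as a state by the same indicator times a fixed weight. The Born rule then gives (\ref{crit}) with $\rho=I/d$. Conversely, (\ref{crit}) yields such a representation.\footnote{At the point $\lambda$, use the operator $d\,p(\lambda)W_\lambda$ to represent states and $W_\lambda$ to represent measurement results. For each $B$ in an orthonormal basis of the Hermitian operators orthogonal to $V$, add two points, with the operators $\pm B/2$ for states and $I/d\pm B$ for results.} So, for $\delta$-separated bases, their bound $2^{d^2}$ on the number of vectors gives way to the bound (\ref{main}) on the number of bases.

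\sect{7. Time symmetry of counterfactuals.}

Kastner's explanation of surprising counterfactuals was that the parts of the antecedent rarely hold together. It does not apply to the raffle of Section 5. Every run yields a complete list. Moreover, by (\ref{amp}), the outcome $\lambda$ has the same probability $p(\lambda)$ whichever measurement is made at $t$, and also if none is made. Holding the future result fixed while changing the measurement does not make that result any less likely.

Both times are needed for these counterfactuals. The past alone leaves all $d$ results equally probable. The future alone cannot supply the list, for then the raffle could be won with any preparation, contrary to (iii). Together they make a number of incompatible complete measurements certain which is exponential in $\sqrt d$. This is non-triviality in the sense of Vaidman's spin example. It should be distinguished from the logical paradox of the three boxes, which is a proof of contextuality (Pusey and Leifer, 2015).

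Two questions remain open. One is the factor $\ln d$ in (\ref{main}). The other is the correct exponent for $\delta\le\frac12$. There the number still grows faster than any power of the dimension. Given $\delta>0$, choose $r$ with $2^{-r}<\delta$, take the family (iii) for the separation $\delta^{1/r}$, and measure $r$ particles in the same basis. The product bases are $\delta$-separated, and the participant wins by playing for each particle separately. In dimension $d=(q^2-1)^r$, for large $q$, this gives $\ln K(d,\delta)\ge c\,d^{1/(2r)}$ with $c=c(\delta,r)>0$. I do not know whether $\sqrt d$ can be reached in that range.

\sect{References}

{\parindent 0pt \parskip .15cm

Aharonov, Y., Bergmann, P. G., and Lebowitz, J. L. (1964), ``Time Symmetry in the Quantum Process of Measurement'', {\em Physical Review} 134: B1410--B1416.

Aravind, P. K. (2003), ``Solution to the King's Problem in Prime Power Dimensions'', {\em Zeitschrift f\"ur Naturforschung} 58a: 85, e-print quant-ph/0210007.

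Barak, B., Kothari, P. K., and Steurer, D. (2017), ``Quantum Entanglement, Sum of Squares, and the Log Rank Conjecture'', {\em Proceedings of the 49th ACM Symposium on Theory of Computing}.

Ben-Menahem, S. (1989), ``Spin-Measurement Retrodiction'', {\em Physical Review} A 39: 1621.

Berman, G. (1978), ``Families of Generalized Weighing Matrices'', {\em Canadian Journal of Mathematics} 30: 1016--1028.

Englert, B.-G. and Aharonov, Y. (2001), ``The Mean King's Problem: Prime Degrees of Freedom'', {\em Physics Letters} A 284: 1--5.

Gross, D. (2006), ``Hudson's Theorem for Finite-Dimensional Quantum Systems'', {\em Journal of Mathematical Physics} 47: 122107.

Hoeffding, W. (1963), ``Probability Inequalities for Sums of Bounded Random Variables'', {\em Journal of the American Statistical Association} 58: 13--30.

Kastner, R. E. (2003), ``The Nature of the Controversy over Time-Symmetric Quantum Counterfactuals'', {\em Philosophy of Science} 70: 145--163.

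Kimura, G., Tanaka, H., and Ozawa, M. (2006), ``Solution to the Mean King's Problem with Mutually Unbiased Bases for Arbitrary Levels'', {\em Physical Review} A 73: 050301, e-print quant-ph/0604096.

Ledoux, M. and Talagrand, M. (1991), {\em Probability in Banach Spaces}, Berlin: Springer.

Mermin, N. D. (1995), ``Limits to Quantum Mechanics as a Source of Magic Tricks: Retrodiction and the Bell-Kochen-Specker Theorem'', {\em Physical Review Letters} 74: 831.

Pusey, M. F. and Leifer, M. S. (2015), ``Logical Pre- and Post-Selection Paradoxes Are Proofs of Contextuality'', e-print arXiv:1506.07850.

Reimpell, M. and Werner, R. F. (2007), ``A Meaner King Uses Biased Bases'', {\em Physical Review} A 75: 062334, e-print quant-ph/0612035.

Vaidman, L. (2014), ``Discussion: Time-Symmetric Quantum Counterfactuals'', arXiv e-print, January 2014.

Vaidman, L., Aharonov, Y., and Albert, D. (1987), ``How to Ascertain the Values of $\sigma_x$, $\sigma_y$, and $\sigma_z$ of a Spin-$\frac12$ Particle'', {\em Physical Review Letters} 58: 1385--1387.

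Wallman, J. J. and Bartlett, S. D. (2012), ``Non-Negative Subtheories and Quasiprobability Representations of Qubits'', {\em Physical Review} A 85: 062121, e-print arXiv:1203.2652.

Yoshida, M., Kimura, G., Miyadera, T., Imai, H., and Cheng, J. (2015), ``Solution to the Mean King's Problem Using Quantum Error-Correcting Codes'', {\em Physical Review} A 91: 052326.

}

\end{document}
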